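\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\title[Entropy of bi-infinite trajectories]{Stationary coalescing walks: a short proof that bi-infinite trajectories carry entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaika and Krishnan proved that if a stationary family of directed coalescing walks on $\Z^d$ has completely positive entropy, then almost every ergodic component of its bi-infinite trajectories has positive entropy. We give a short proof that involves no counting and no estimates. Erase every arrow except those on trajectories of zero entropy. The remaining field is determined by its own lexicographic past, and so it must be constant. The same argument gives an entropy inequality for all stationary directed walks, and an elementary example shows that this inequality is sharp.
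\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\A=\{e_1,\ldots,e_d\}$, and let $\Prob$ be a probability measure on $\W=\A^{\Z^d}$ that is invariant under the shifts $(T^z\w)(x)=\w(x+z)$. We view $\w(x)$ as an \emph{arrow} pointing from $x$ to $x+\w(x)$. Following the arrows produces a directed walk from each site, and two such walks agree from their first meeting onward. A walk that can also be continued backward forever is a \emph{bi-infinite trajectory}.

This model was introduced by Chaika and Krishnan \cite{CK1} as an abstraction of families of geodesics in first- and last-passage percolation. In those models, with finite-energy weights and $d=2$, an argument of Licea and Newman \cite{LN} forces the geodesics in a family to coalesce. For general stationary directed walks in the plane, \cite{CK1} gives a dichotomy: either all walks coalesce, or bi-infinite trajectories occupy a positive fraction of the lattice. Bock, Damron and Hanson \cite{BDH} and Garcia-Sanchez \cite{GS} have since studied the corresponding geometric questions for more general planar forests.

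In a second paper \cite{CK2}, Chaika and Krishnan asked what the entropy of $\Prob$ says about bi-infinite trajectories. Their main theorem is that under completely positive entropy, such trajectories have positive entropy whenever they exist. The only proof we know of is theirs, and it goes as follows. Suppose that some trajectories have zero entropy. Recode the configuration by copying to each site the arrow at the nearest point on one of them. The Shannon--McMillan theorem bounds the number of typical recoded patterns in a box from below. For an upper bound, apply the non-ergodic Shannon--McMillan theorem along the trajectories, remove two exceptional events using the ergodic theorem and Markov's inequality, and count the arrangements of typical and atypical trajectories on the boundary of a larger box. The two bounds are incompatible.

We keep the opening move of \cite{CK2}, which is to pass to a factor that sees only the zero-entropy trajectories. We replace everything after it by one observation:
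\begin{quote}
The past of a directed trajectory lies in the lexicographic past of the lattice. So if each trajectory can be predicted from its own past, then the field formed by these trajectories can be predicted from its past.
\end{quote}
To use this we erase the other arrows instead of recoding them. The only tools are two textbook identities for entropy, and we include their short proofs.

\section{Main results}
\label{sec:main}

Write $\alpha(\w)=\w(0)$ for the arrow at the origin. The system is \emph{non-trivial} if $\alpha$ is not almost surely constant. A site $y$ is a \emph{predecessor} of $x$ if $y+\w(y)=x$.

\begin{defin}[Bi-infinite sites]
A site $x$ is bi-infinite if there are sites $x=x_0,x_1,x_2,\ldots$ such that $x_{k+1}$ is a predecessor of $x_k$ for every $k\ge0$. The event that the origin is bi-infinite is denoted by $\W_\alpha$.
\end{defin}

The set $\W_\alpha$ is closed, by K\"onig's lemma. Let $\Prob_\alpha$ be the restriction of $\Prob$ to $\W_\alpha$. The map
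\[
    T_\alpha\w=T^{\alpha(\w)}\w
\]
moves the origin one step along its walk. On $(\W_\alpha,\Prob_\alpha)$ it is invertible and measure preserving (Lemma~\ref{lem:transport}). Let $\I$ be the $\sigma$-algebra of $T_\alpha$-invariant subsets of $\W_\alpha$. The conditional probabilities $\theta_\w$ given $\I$ are the ergodic components of $\Prob_\alpha$.

Let $S$ be a measure-preserving action of $\Z^k$ on a probability space $(X,\mu)$, and let $f$ be a measurable function on $X$ with finitely many values. With $H$ denoting Shannon entropy, the entropy rate of $f$ is
\[
    h(\mu,S,f)=\lim_{n\to\infty} n^{-k}\,H\bigl(f\circ S^x \colon x\in\{1,\ldots,n\}^k\bigr).
\]
The entropy $h(\mu)$ of the system is the supremum of these rates over $f$. In particular, $h(\theta_\w)\ge h(\theta_\w,T_\alpha,\alpha)$, and the right side is the entropy rate of the sequence of arrows read along a trajectory.

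\begin{defin}[Completely positive entropy]
A non-trivial system $(\W,\Prob,T)$ has completely positive entropy if each of its non-trivial factors has positive entropy. Equivalently, $h(\Prob,T,f)>0$ for every finite-valued $f$ that is not almost surely constant.
\end{defin}

As usual the one-point system is excluded; it has zero entropy, and so do its trajectories. The following is the main theorem of \cite{CK2}, stated there as Theorem~2.4.

\begin{thm}
\label{thm:main}
Let $d\ge2$. Suppose that $(\W,\Prob,T)$ has completely positive entropy and that $\Prob(\W_\alpha)>0$. Then, for $\Prob_\alpha$-almost every $\w$,
\[
    h(\theta_\w)\ \ge\ h(\theta_\w,T_\alpha,\alpha)\ >\ 0 .
\]
\end{thm}

Chaika and Krishnan also show that bi-infinite trajectories of positive entropy do occur \cite[Theorem~2.5]{CK2}, by constructing a discrete-time exclusion process. An elementary example is enough for this statement.

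\begin{thm}
\label{thm:example}
For $d=2$ there is a stationary measure $\Prob$ of positive entropy such that bi-infinite trajectories exist almost surely and the system they form has positive entropy.
\end{thm}

\section{Proofs}

\subsection{Positive entropy}

We begin with three known facts. The first is contained in \cite[Theorems~2.9 and~2.13]{CK1}, where it is used to define the trajectory system. The proof below is a standard mass-transport argument.

\begin{lem}
\label{lem:transport}
Almost surely, every bi-infinite site has exactly one bi-infinite predecessor. The map $T_\alpha$ is invertible and measure preserving on $(\W_\alpha,\Prob_\alpha)$.
\end{lem}

\begin{proof}
Let $N$ be the number of bi-infinite predecessors of the origin, so that $N\ge1$ on $\W_\alpha$. For measurable $E\subset\W_\alpha$, split according to the value $e_i$ of $\alpha$ and shift by $e_i$ to get
\[
    \Prob_\alpha(T_\alpha^{-1}E)
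    =\sum_{i=1}^d\Prob\bigl(\w\in E,\ T^{-e_i}\w\in\W_\alpha,\ \w(-e_i)=e_i\bigr)
    =\int_E N\,d\Prob .
\]
Since $T_\alpha$ maps $\W_\alpha$ into itself, the choice $E=\W_\alpha$ shows that $N=1$ almost surely on $\W_\alpha$. By stationarity the same holds at every site. The display now says that $T_\alpha$ preserves $\Prob_\alpha$. Its inverse moves the origin to its bi-infinite predecessor.
\end{proof}

From now on we discard the shift-invariant null set on which the first assertion of the lemma fails.

The other two facts hold for any $(X,\mu,S)$ and $f$ as in Section~\ref{sec:main}. Write $z\prec0$ if $z\neq0$ and the first nonzero coordinate of $z$ is negative. The next formula is classical for $k=1$; for general $k$ see Conze \cite{Conze}, Katznelson and Weiss \cite{KW}, or \cite[Chapter~15]{Georgii}.

\begin{prop}[Entropy given the past]
\label{prop:past}
We have
\[
    h(\mu,S,f)=H(f\mid f\circ S^z\colon z\prec0).
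\]
In particular, $h(\mu,S,f)=0$ if and only if $f$ is almost surely a measurable function of $(f\circ S^z)_{z\prec0}$.
\end{prop}

\begin{proof}
Let $R=\{1,\ldots,n\}^k$. The chain rule in lexicographic order and stationarity give
\[
    H(f\circ S^x\colon x\in R)=\sum_{x\in R}H(f\mid f\circ S^z\colon z\prec0,\ x+z\in R).
\]
The terms are bounded. By martingale convergence they tend to the stated conditional entropy as the distance from $x$ to $\Z^k\setminus R$ grows. Divide by $n^k$.
\end{proof}

The last fact is due to Jacobs; see \cite[Theorem~8.4]{Walters}.

\begin{prop}[Ergodic decomposition of entropy]
\label{prop:jacobs}
Let $k=1$, let $X$ be a standard Borel space, and let $\mu_x$ be the conditional probabilities given the invariant $\sigma$-algebra $\mathcal J$. Then
\[
    h(\mu,S,f)=\int h(\mu_x,S,f)\,\mu(dx).
\]
\end{prop}

\begin{proof}
Put $f_m=(f\circ S,\ldots,f\circ S^m)$. If $\mathcal Q$ is a finite partition into invariant sets, then $H(f_{nm})\le H(\mathcal Q)+nH(f_m\mid\mathcal Q)$, and so $m\,h(\mu,S,f)\le H(f_m\mid\mathcal Q)$. Taking the infimum over $\mathcal Q$ gives
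\[
    m\,h(\mu,S,f)\le H(f_m\mid\mathcal J)=\int H_{\mu_x}(f_m)\,\mu(dx)\le H(f_m).
\]
Divide by $m$ and use bounded convergence.
\end{proof}

We now apply Proposition~\ref{prop:past} twice, first along a trajectory and then on the lattice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the invariant set
\[
    \C=\{\w\in\W_\alpha\colon h(\theta_\w,T_\alpha,\alpha)=0\}
\]
has positive probability, and let $\mu=\Prob(\,\cdot\mid\C)$. The ergodic components of $\mu$ are the $\theta_\w$ with $\w\in\C$, so $h(\mu,T_\alpha,\alpha)=0$ by Proposition~\ref{prop:jacobs}. By Proposition~\ref{prop:past} there is a measurable function $F$ such that
\begin{equation}
\label{eq:predict}
    \alpha=F(\alpha\circ T_\alpha^{-1},\ \alpha\circ T_\alpha^{-2},\ \ldots)
    \qquad\text{almost surely on }\C .
\end{equation}

Let $\beta=\alpha\one_\C$, which takes values in $\A\cup\{0\}$, and write $\beta_x=\beta\circ T^x$. Call a site $x$ \emph{kept} if $T^x\w\in\C$. Thus $\beta_x$ is the arrow at $x$ if $x$ is kept, and is $0$ otherwise. Because $\C$ is invariant, a kept site points to a kept site, and by Lemma~\ref{lem:transport} it has exactly one kept predecessor. In other words,
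\begin{equation}
\label{eq:back}
    x\text{ is kept}\iff \beta_{x-e_i}=e_i\text{ for some }i,
\end{equation}
and this $i$ is then unique.

Applying \eqref{eq:back} at $x=0$ tells us whether $\w\in\C$ and, if so, gives $\alpha(T_\alpha^{-1}\w)=e_i$. Applying it next at $x=-e_i$ gives $\alpha(T_\alpha^{-2}\w)$, and so on. This procedure inspects $\beta_z$ only at sites $z\ne0$ with no positive coordinate, and all such sites satisfy $z\prec0$. Since $\beta$ vanishes off $\C$ and is given by \eqref{eq:predict} on $\C$, it is almost surely a function of $(\beta_z)_{z\prec0}$. Hence $h(\Prob,T,\beta)=0$ by Proposition~\ref{prop:past}.

By completely positive entropy, $\beta$ is almost surely constant. It is nonzero on $\C$, so $\Prob(\C)=1$ and $\alpha=\beta$ is almost surely constant. This contradicts non-triviality.
\end{proof}

\begin{rem}
The argument also gives an inequality that needs no assumption on the entropy of $\Prob$. For every $\C\in\I$ of positive probability,
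\begin{equation}
\label{eq:ineq}
    h(\Prob,T,\alpha\one_\C)\le\int_\C h(\theta_\w,T_\alpha,\alpha)\,\Prob(d\w).
\end{equation}
To see this, define $\beta$ and $\mu$ from $\C$ as above. Let $\mathcal G$ be the $\sigma$-algebra generated by $\C$ and by the restrictions to $\C$ of the functions $\alpha\circ T_\alpha^{-k}$, $k\ge1$. Iterating \eqref{eq:back} shows that $\mathcal G\subset\sigma(\beta_z\colon z\prec0)$. So Proposition~\ref{prop:past} gives
\[
    h(\Prob,T,\beta)\le H(\beta\mid\mathcal G)=\Prob(\C)\,h(\mu,T_\alpha,\alpha),
\]
and Proposition~\ref{prop:jacobs} finishes the proof.
\end{rem}

\subsection{Walks confined to lanes}

The example below proves Theorem~\ref{thm:example} and shows that \eqref{eq:ineq} can be an equality.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $U$ be uniform on $\Z/3\Z$, and give the site $x=(x_1,x_2)$ the type $U+x_1-x_2 \bmod 3$. Place the arrow $e_2$ at sites of type $1$ and the arrow $e_1$ at sites of type $-1$. At sites of type $0$, choose the arrows by independent fair coins. The resulting measure $\Prob$ is stationary. One third of the sites carry a coin, so $h(\Prob)=\frac13\log2$.

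From a site $x$ of type $0$, the next two steps are $e_1,e_2$ or $e_2,e_1$, and both choices lead to the site $x+e_1+e_2$, again of type $0$. Hence every site of type $0$ is bi-infinite. Given $U$, the arrows along a trajectory are, after at most one initial step, a string of independent fair choices between these two blocks. The first $m$ arrows therefore have entropy $\frac m2\log2+O(1)$ under $\Prob(\,\cdot\mid\W_\alpha)$, and their entropy rate is $\frac12\log2$.
\end{proof}

In this example the bi-infinite sites are the sites of type $0$ and the sites they point to, so $\Prob(\W_\alpha)=\frac23$. For $\C=\W_\alpha$, erasing the other arrows loses none of the coins. Both sides of \eqref{eq:ineq} are then equal to $\frac13\log2$.

\end{document}
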